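\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\setcond}[2]{\left\{ #1 \;\middle\vert\; #2 \right\}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ones}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Vol}{Vol}

\title{On sum-free subsets of the lattice cube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Lim recently proved that a sum-free subset of $\{0,1,\ldots,n\}^d$ has at most $c_d^*n^d+O(n^{d-1})$ elements, where $c_d^*$ is the largest volume of a slice $\setcond{x\in[0,1]^d}{u\leq \sum_i x_i<2u}$. We give a short proof by compression, which yields the bound $c_d^*(n+1)^d$ for all $n$ and $d$. It uses no linear programming, no estimates for slices and no computer. The main step is an inequality of Brunn--Minkowski type in the unit cube.
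\end{abstract}

\section{Introduction}

A set $S$ in an abelian group is \emph{sum-free} if it is disjoint from $S+S$. Writing $[n]:=\{0,1,\ldots,n-1\}$, we ask how large a sum-free subset of $[n+1]^d$ can be. This question goes back to Aydinian~\cite[Problem~10]{C05} and Cameron~\cite{C02}, and is Problem~6 in Green's list~\cite{G100}.

The natural candidates lie between two parallel hyperplanes. Let $\sigma(x):=\sum_i x_i$, and put
\[S_d(u):=\setcond{x\in[0,1]^d}{u\leq \sigma(x)<2u},\qquad c_d^*:=\max_{u\in[0,d]}\Vol(S_d(u)).\]
For the best $u$, the lattice points of $nS_d(u)$ form a sum-free set of size $c_d^*n^d+O(n^{d-1})$. That this is asymptotically optimal is easy for $d=1$. It was shown by Elsholtz and Rackham~\cite{ER17} for $d=2$, by Lepsveridze and Sun~\cite{LS23} for $d=3,4$, and in general by Keevash and Lim~\cite[Theorem~1.1]{KL26}, whose upper bound is $c_d^*n^d+O(n^{d-1})$. We reprove their theorem with an explicit error term.

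\begin{thm} \label{thm:main}
    For all $d,n\geq 1$, every sum-free set $S\subseteq[n+1]^d$ satisfies $|S|\leq c_d^*(n+1)^d$. In particular, $|S|\leq c_d^*n^d+O(n^{d-1})$ for fixed $d$.
\end{thm}

The proof in \cite{KL26}, following \cite{LS23}, bounds $|S|$ by a linear program and constructs weights for its dual. The weights come from a joint mixability theorem for the uniform distributions on layers of $[n+1]^d$. Their analysis rests on inequalities between volumes of slices near the optimal $u$, which are proved by exponential tilting for large $d$ and checked by computer up to $d=200$. The case $d=2$ is quoted from \cite{ER17}.

Our argument needs none of these steps, and it never locates the optimal $u$. Instead, we compare $S$ with a slice $S_d(u)$ whose parameter depends on $S$. Let $D$ be the set of points of $[n+1]^d$ lying below some element of $S$, and choose $u$ so that the density of $D\setminus S$ equals the volume of $\{\sigma<u\}$ in the unit cube. We will show that the density of $D$ is at most the volume of $\{\sigma<2u\}$. Subtracting gives the theorem.

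To state the inequality behind this, write $x\leq y$ or $x<y$ for vectors when the relation holds in \emph{every} coordinate, and let $\ones:=(1,\ldots,1)$. For $r\in\RR$, let
\[V_d(r):=\Vol\paren{\setcond{x\in[0,1]^d}{\sigma(x)\geq r}}.\]
This function is continuous and non-increasing, decreases strictly from $1$ to $0$ on $[0,d]$, and satisfies $V_d(r)+V_d(d-r)=1$.

\begin{defn}
    The \emph{level} of a measurable set $A\subseteq[0,1]^d$ is the number $\ell(A)\in[0,d]$ with $\Vol(A)=V_d(\ell(A))$. Thus larger sets have smaller levels.
\end{defn}

\begin{defn}
    A triple $(A,B,C)$ of subsets of $[0,1]^d$ \emph{overflows} if there are no $x\in A$, $y\in B$, $z\in C$ with $x+y+z<\ones$.
\end{defn}

For example, the sets $\{\sigma\geq r\}$, $\{\sigma\geq s\}$, $\{\sigma\geq t\}$ overflow when $r+s+t=d$. Our main tool says that such triples are extremal.

\begin{thm} \label{thm:level}
    Let $d\geq 1$ and let $(A,B,C)$ be an overflowing triple of compact subsets of $[0,1]^d$. Then
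    \[\ell(A)+\ell(B)+\ell(C)\geq d.\]
\end{thm}

We prove Theorem~\ref{thm:level} in Section~\ref{sec:level} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:lattice}. Apart from basic measure theory, we quote only Archimedes' hat-box theorem and Blaschke's selection theorem, both stated where they are used.

\subsection{Acknowledgements}
Several ingredients come from earlier work. The pigeonhole step in Lemma~\ref{lem:lattice} is the one behind the fiber inequality of \cite[Lemma~2.3]{LS23}, and the idea of averaging a fiber inequality over a coupling is also from \cite{LS23}. We only need to couple three uniform distributions on intervals. The existence of such a coupling is a special case of a result of Wang and Wang~\cite{WW16}, and our construction is a form of the classical disc solution of the Colonel Blotto game (see \cite{GW50}). The upper boundary of $S$ already plays a central role in \cite{ER17}. The case $d=2$, $A=B=C$ of Theorem~\ref{thm:level} corresponds to the density bound $7/9$ of Choi, Kim and Park~\cite{CKP19} for the equation $x+y+z=(n,n)$.

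Compression is a standard method; see Bollob\'as and Leader~\cite{BL96} for sumsets in the grid. Our compactness argument is the usual one for Steiner symmetrization. In both its form and its reduction to the plane, Theorem~\ref{thm:level} resembles Ehrhard's inequality~\cite{E83} for Gaussian measure. Ghosal and Tsarev~\cite{GT26} recently applied the classical Brunn--Minkowski inequality to sum-free subsets of the symmetric cube $[-1,1]^d$.

\section{The level inequality} \label{sec:level}

A null set has level $d$, so in proving Theorem~\ref{thm:level} we may assume that $A,B,C$ have positive volume. For $d=1$, we have $A\subseteq[\min A,1]$, so $\ell(A)\geq\min A$, and likewise for $B$ and $C$. As the triple overflows, the three minima sum to at least $1$, which settles this case.

In higher dimensions we work with fibers. Having split the coordinates into two groups, we write points as $(w,v)$ and put $A(w):=\setcond{v}{(w,v)\in A}$. Fibers of compact sets are compact, and their levels are taken in their own dimension. The following is immediate from the definition.

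\begin{fact} \label{fact:fiber}
    If $(A,B,C)$ overflows, then so does the triple of closures, and so does the triple of fibers $(A(w),B(w'),C(w''))$ whenever $w+w'+w''<\ones$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:level} for $d=2$]
    Suppose that the theorem fails, and choose $r>\ell(A)$, $s>\ell(B)$, $t>\ell(C)$ with $r+s+t<2$. By symmetry, assume that $t\geq r,s$. For $x\in[0,1]$, let $\alpha(x):=\ell(A(x))=1-\Vol_1(A(x))$, and define $\beta,\gamma$ from $B,C$ in the same way. These functions are nonnegative. By Fact~\ref{fact:fiber} and the case $d=1$,
    \begin{equation} \label{eq:pointwise}
        \alpha(x)+\beta(y)+\gamma(z)\geq 1\quad\text{whenever } x,y,z\geq 0 \text{ and } x+y+z<1.
    \end{equation}
    Since $\int_0^1\alpha=1-\Vol(A)\leq 1-V_2(r)$, and similarly for $\beta$ and $\gamma$, we also have
    \begin{equation} \label{eq:integrals}
        \int_0^1\alpha\leq\frac{r^2}{2},\qquad \int_0^1\beta\leq\frac{s^2}{2},\qquad \int_0^1\gamma\leq\frac{t^2}{2}.
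    \end{equation}

    \medskip\noindent
    \underline{Case $t\leq r+s$}. Here $r,s,t<1$, and there are vectors $a,b,c\in\RR^3$ of lengths $r,s,t$ with $a+b+c=0$. Let $\theta$ be a uniformly random point of the unit sphere in $\RR^3$. Archimedes' hat-box theorem states that $\langle e,\theta\rangle$ is uniform on $[-1,1]$ for each unit vector $e$. Hence
    \[X:=\frac{r+\langle a,\theta\rangle}{2},\qquad Y:=\frac{s+\langle b,\theta\rangle}{2},\qquad Z:=\frac{t+\langle c,\theta\rangle}{2}\]
    are uniform on $[0,r]$, $[0,s]$, $[0,t]$ respectively, and $X+Y+Z=(r+s+t)/2<1$. Now \eqref{eq:pointwise} and \eqref{eq:integrals} give the contradiction
    \[1\leq\EE[\alpha(X)+\beta(Y)+\gamma(Z)]=\frac1r\int_0^r\alpha+\frac1s\int_0^s\beta+\frac1t\int_0^t\gamma\leq\frac{r+s+t}{2}<1.\]

    \medskip\noindent
    \underline{Case $t>r+s$}. Here $m:=\min(1,2-t)$ is greater than $r+s$, so \eqref{eq:pointwise} applies to $(rw/m,\,sw/m,\,1-w)$ for every $w\in(0,1]$. Integrating and using \eqref{eq:integrals}, we get
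    \begin{align*}
        \Vol(C)=\int_0^1(1-\gamma(1-w))\,dw&\leq\int_0^1\paren{\alpha(rw/m)+\beta(sw/m)}dw\\
        &\leq\frac mr\cdot\frac{r^2}{2}+\frac ms\cdot\frac{s^2}{2}<\frac{m^2}{2}.
    \end{align*}
    This contradicts $\Vol(C)\geq V_2(t)\geq V_2(2-m)=m^2/2$.
\end{proof}

For the rest of this section, let $d\geq3$. We will use the planar case to compress the three sets until each of them contains a low point of the main diagonal.

Given a pair $I=\{i,j\}$ of coordinates, write points as $(w,v)$, where $v\in[0,1]^2$ consists of the coordinates in $I$. For compact $A\subseteq[0,1]^d$, define the \emph{compression}
\[T_IA:=\setcond{(w,v)\in[0,1]^d}{\sigma(v)>\ell(A(w))}.\]
This is a Borel set whose fibers have the same areas as those of $A$, so $\Vol(T_IA)=\Vol(A)$. We measure progress by
\[\Phi(A):=\int_A\sigma(x)\,dx.\]

\begin{lem} \label{lem:compress}
    Let $A,B,C\subseteq[0,1]^d$ be compact and let $I$ be a pair of coordinates.
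    \begin{enumerate}
        \item If $(A,B,C)$ overflows, then so does $(T_IA,T_IB,T_IC)$.
        \item We have $\Phi(T_IA)\geq\Phi(A)$, with equality only if $A\triangle T_IA$ is null.
    \end{enumerate}
\end{lem}
\begin{proof}
    For the first part, suppose that $(w,v)\in T_IA$, $(w',v')\in T_IB$ and $(w'',v'')\in T_IC$ have sum less than $\ones$. Then $(A(w),B(w'),C(w''))$ overflows by Fact~\ref{fact:fiber}, and the case $d=2$ gives the contradiction
    \[2>\sigma(v)+\sigma(v')+\sigma(v'')>\ell(A(w))+\ell(B(w'))+\ell(C(w''))\geq2.\]

    For the second part, let $g(w,v):=\sigma(v)-\ell(A(w))$. This differs from $\sigma(w,v)$ by a function of $w$ alone, which has the same integral over $A$ as over $T_IA$. As $T_IA=\{g>0\}$, it follows that
    \[\Phi(T_IA)-\Phi(A)=\int_{T_IA}g-\int_Ag=\int_{A\triangle T_IA}|g|.\]
    The claim follows, since $g\neq0$ almost everywhere.
\end{proof}

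\begin{lem} \label{lem:diagonal}
    Let $A\subseteq[0,1]^d$ be a compact set of positive volume such that $A\triangle T_IA$ is null for every pair $I$. Then $\frac rd\ones\in A$ for some $r\leq\ell(A)$.
\end{lem}
\begin{proof}
    Let $E$ be the set of $x\in(0,1)^d$ such that every ball centred at $x$ meets $A$ in positive volume. Then $E\subseteq A$, as $A$ is closed. Also $A\setminus E$ is null, being covered by the boundary of the cube and countably many balls that meet $A$ in null sets.

    Suppose that $x\in E$ and $y\in(0,1)^d$ agree outside a pair $I$ and that $\sigma(x)=\sigma(y)$. For any sufficiently small ball $U$ centred at $x$, translation by $y-x$ maps $T_IA\cap U$ onto $T_IA\cap(U+y-x)$. Since $A\triangle T_IA$ is null, this shows that $y\in E$.

    Any $x\in E$ can be taken to $\frac{\sigma(x)}{d}\ones$ by at most $d$ such moves: choose one coordinate above the mean $\sigma(x)/d$ and one below it, and move them towards each other at equal speed until one reaches the mean. Hence $\frac{\sigma(x)}{d}\ones\in A$ for all $x\in E$. Let $r:=\inf_{x\in E}\sigma(x)$. Then $\frac rd\ones\in A$ because $A$ is closed, and $r\leq\ell(A)$ because $\Vol(A)=\Vol(E)\leq V_d(r)$.
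\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level} for $d\geq3$]
    Let $\cF$ be the family of overflowing triples of compact subsets of $[0,1]^d$ whose volumes are at least $\Vol(A),\Vol(B),\Vol(C)$ respectively. We claim that some $(A',B',C')\in\cF$ maximizes $\Phi(A')+\Phi(B')+\Phi(C')$.

    Blaschke's selection theorem (see \cite[Section~1.8]{S14}) states that every sequence of non-empty compact subsets of $[0,1]^d$ has a subsequence converging in the Hausdorff metric to a non-empty compact set. So we may take a maximizing sequence $(A_k,B_k,C_k)$ in $\cF$ with a limit $(A',B',C')$. The limit overflows, since a strict inequality $x+y+z<\ones$ would persist for nearby points of $A_k,B_k,C_k$. The $\varepsilon$-neighbourhood of $A'$ in the cube contains $A_k$ for large $k$, and decreases to $A'$ as $\varepsilon\to0$. Thus $\Vol(A')\geq\limsup\Vol(A_k)$ and $\Phi(A')\geq\limsup\Phi(A_k)$. The same holds for $B'$ and $C'$, which proves the claim.

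    For each pair $I$, the closures of $T_IA',T_IB',T_IC'$ form a triple in $\cF$, by Lemma~\ref{lem:compress}(1) and Fact~\ref{fact:fiber}. Taking closures does not decrease $\Phi$. So by maximality and Lemma~\ref{lem:compress}(2), each of $A',B',C'$ differs from its compression by a null set. Lemma~\ref{lem:diagonal} now provides points $\frac rd\ones\in A'$, $\frac sd\ones\in B'$, $\frac td\ones\in C'$ with
    \[r+s+t\leq\ell(A')+\ell(B')+\ell(C')\leq\ell(A)+\ell(B)+\ell(C).\]
    As $(A',B',C')$ overflows, we have $r+s+t\geq d$.
\end{proof}

\section{Compressions in the lattice} \label{sec:lattice}

For $P\subseteq[n+1]^d$, let $\widehat P:=\frac{1}{n+1}\paren{P+[0,1]^d}$. This is a compact subset of $[0,1]^d$ of volume $|P|/(n+1)^d$. The \emph{down-closure} of $P$ is the set of $x\in[n+1]^d$ such that $x\leq z$ for some $z\in P$. The following lemma transfers Theorem~\ref{thm:level} to the lattice. Its hypothesis involves only $S$, but its conclusion bounds the whole down-closure.

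\begin{lem} \label{lem:lattice}
    Let $G,H,S\subseteq[n+1]^d$ satisfy $(G+H)\cap S=\emptyset$, and let $D$ be the down-closure of $S$. Then
    \[\ell(\widehat G)+\ell(\widehat H)+\ell(\widehat D)\geq d.\]
\end{lem}
\begin{proof}
    The conclusion depends on $G$ and $H$ only through their sizes. We may therefore assume that they maximize $\sum_{x\in G}\sigma(x)+\sum_{y\in H}\sigma(y)$ among all pairs of these sizes with $(G+H)\cap S=\emptyset$.

    Form $G'$ by replacing each fiber $G(x)\subseteq[n+1]$, for $x\in[n+1]^{d-1}$, with the $|G(x)|$ largest elements of $[n+1]$. Form $H'$ from $H$ in the same way. We claim that $(G'+H')\cap S=\emptyset$. Indeed, suppose that $(x,a)\in G'$, $(y,b)\in H'$ and $(x+y,a+b)\in S$, so that $a+b\leq n$. Then $G(x)$ omits at most $a$ elements of $[n+1]$, and $H(y)$ omits at most $b$. So one of the $a+b+1$ values $k\in\{0,\ldots,a+b\}$ has both $k\in G(x)$ and $a+b-k\in H(y)$. This puts $(x+y,a+b)$ in $G+H$, a contradiction.

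    By maximality, $G'=G$ and $H'=H$. The same argument applies in each coordinate direction, so $H$ is closed upwards in $[n+1]^d$. Consequently,
    \begin{equation} \label{eq:no-below}
        \text{there are no } x\in G,\ y\in H,\ z\in D \text{ with } x+y\leq z.
    \end{equation}
    Indeed, we could otherwise increase $z$ to an element of $S$. Then $y\leq z-x\leq n\ones$ would give $z-x\in H$, so $z\in G+H$.

    It follows that $(\widehat G,\widehat H,\ones-\widehat D)$ overflows. If it did not, there would be $x\in G$, $y\in H$, $z\in D$ with $x+y<z+\ones$, which for integer vectors means $x+y\leq z$, contrary to \eqref{eq:no-below}. Since $\ones-\widehat D$ and $\widehat D$ have the same volume, Theorem~\ref{thm:level} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $D$ be the down-closure of $S$, and put
    \[G:=S\cup\paren{[n+1]^d\setminus D},\qquad u:=\ell(\widehat G).\]
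    If $x,y\in G$ and $x+y\in S$, then $x,y\in G\cap D=S$, which is impossible as $S$ is sum-free. So Lemma~\ref{lem:lattice} applies with $H=G$ and gives $\ell(\widehat D)\geq d-2u$. Since $|S|=|G|+|D|-(n+1)^d$, we conclude that
    \begin{align*}
        \frac{|S|}{(n+1)^d}=\Vol(\widehat G)+\Vol(\widehat D)-1&\leq V_d(u)+V_d(d-2u)-1\\
        &=V_d(u)-V_d(2u)=\Vol(S_d(u))\leq c_d^*.\qedhere
    \end{align*}
\end{proof}

\section{Concluding remarks}

As in \cite{LS23,KL26}, the lattice bound implies that every measurable sum-free set $K\subseteq[0,1]^d$ has volume at most $c_d^*$. By inner regularity we may take $K$ to be compact, so that $K$ and $K+K$ are at positive distance. For large $n$, the set $S$ of those $x\in[n+1]^d$ whose cell $\frac{1}{n+1}(x+[0,1]^d)$ meets $K$ is then sum-free, and $\Vol(K)\leq\Vol(\widehat S)\leq c_d^*$.

Because the proof uses no information about the optimal slice, it also handles sums of more than two terms, a variant considered by Katz~\cite{K09}.

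\begin{prop}
    Let $k\geq2$, and suppose that no element of $S\subseteq[n+1]^d$ is a sum of $k$ (not necessarily distinct) elements of $S$. Then
    \[|S|\leq(n+1)^d\max_{u\in[0,d]}\paren{V_d(u)-V_d(ku)}.\]
\end{prop}
\begin{proof}
    Define $D$, $G$ and $u$ as in the proof of Theorem~\ref{thm:main}, and let $G_j$ be the set of points of $[n+1]^d$ that are sums of $j$ elements of $G$. For $j\geq2$, Lemma~\ref{lem:lattice} applied to $G$, $G_{j-1}$ and $[n+1]^d\setminus G_j$ gives $u+\ell(\widehat G_{j-1})+(d-\ell(\widehat G_j))\geq d$. Hence $\ell(\widehat G_j)\leq ju$ for all $j\geq1$. Every summand of an element of $S$ lies in $D$, and $G\cap D=S$, so $G+G_{k-1}$ is disjoint from $S$. The lemma therefore gives $\ell(\widehat D)\geq d-ku$, and $|S|/(n+1)^d\leq V_d(u)-V_d(ku)$ follows as before.
\end{proof}

The sets $\setcond{x\in[n+1]^d}{un\leq\sigma(x)<kun}$ show that this bound is sharp up to $O(n^{d-1})$.

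\end{document}
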